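\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\xib}{\overline\xi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Wh}{W_{\rm hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\bf 3D-2D analysis of a periodic thin film\\ under a determinant constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compute the $\Gamma$-limit of the elastic energy of a thin film whose period is of the order of its thickness, for stored energies that behave like $|\xi|^p+h(\det\xi)$ and may be infinite when $\det\xi\le0$. The limit is the membrane energy found by Babadjian and Ba\'{\i}a under $p$-growth, with the same cell formula. For $p<3$ the function $h$ is essentially arbitrary, and incompressibility is included. For $p\ge3$ it may blow up like $(\det\xi)^{-s}$ provided that $3/p+1/s>1$, and we show that the formula is false when $3/p+1/s\le1$. The main tool is an orientation-preserving map of finite energy that pinches the film to zero thickness along a curve.

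\medskip
\noindent{\bf Keywords:} dimension reduction, homogenization, $\Gamma$-convergence, orientation preservation, incompressibility.

\medskip
\noindent{\bf MSC 2020:} 49J45, 74B20, 74K15, 74K35, 74Q05.
\end{abstract}

\section{Introduction and main result}

This paper concerns a hyperelastic film of thickness $2\e$ whose material properties are $\e$-periodic in the plane. We determine its effective energy as $\e\to0$ when the stored energy forbids the reversal of orientation and penalizes the loss of volume.

Let $\omega\subset\Rb^2$ be bounded and open, $I:=(-1,1)$ and $\Omega:=\omega\times I$. We write $x=(x_\alpha,x_3)$ with $x_\alpha=(x_1,x_2)$. The usual dilation of the transverse variable maps the film onto $\Omega$ and turns the deformation gradient into
$$D_\e u:=\Big(D_\alpha u\,\Big|\,\frac1\e D_3u\Big).$$
The elastic energy, divided by $\e$, becomes the functional on $L^p(\Omega;\Rb^3)$ given by
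\begin{equation}\label{Ie}
\mathcal I_\e(u):=\int_\Omega W\Big(x_\alpha,x_3,\frac{x_\alpha}\e;D_\e u\Big)dx\quad\text{if }u\in W^{1,p}(\Omega;\Rb^3),
\end{equation}
and by $+\infty$ otherwise. Here $1<p<\infty$.

The membrane limit of a homogeneous film is due to Le Dret and Raoult \cite{LDR}. Periodic films were studied by Braides, Fonseca and Francfort \cite{BFF} and by Shu \cite{Shu}. Babadjian and Ba\'{\i}a \cite{BB} then found the $\Gamma$-limit of \eqref{Ie} for densities that are measurable in $x$ and continuous in the other variables. Later extensions deal with several scales \cite{BB2}, with directors \cite{KK} and with incommensurate periods \cite{ABC}. These results assume $W\le\beta(1+|\xi|^p)$, and so they exclude the basic requirements of finite elasticity,
\begin{equation}\label{phys}
W=+\infty\ \text{ if }\det\xi\le0,\qquad W\to+\infty\ \text{ as }\det\xi\to0^+.
\end{equation}

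For films without microstructure, \eqref{phys} was treated by Ben Belgacem \cite{Be} and by Anza Hafsa and Mandallena \cite{AM}, and incompressibility by Trabelsi \cite{Tr} and by Conti and Dolzmann \cite{CD1}. Recent work in this direction includes \cite{MR,NPP}. In that setting the lower bound comes from minimizing $W$ pointwise over the third column of $\xi$, and the constraint is a difficulty for recovery sequences only. This bound is in general not optimal once $W$ depends on $x_3$ or on $x_\alpha/\e$. One must then change the boundary values of an \emph{arbitrary} sequence of bounded energy, and the usual cut-off argument destroys the constraint. The same obstacle appears in bulk homogenization. There, Anza Hafsa, Leghmizi and Mandallena \cite{ALM} handle the weaker constraint $\det\xi\neq0$. Ruf and Sch\"affner \cite{RS} prove the upper bound for incompressible materials and leave the matching lower bound open. We know of no earlier $\Gamma$-convergence theorem for a periodic film that allows \eqref{phys}.

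Fix a lower semicontinuous function $h:\Rb\to[0,+\infty]$ with $h(1)<+\infty$, and set
$$\Phi(\xi):=|\xi|^p+h(\det\xi),\qquad K_M:=\{\xi\in\Rb^{3\times3}:\Phi(\xi)\le M\}.$$
The sets $K_M$ are compact. Let $W:\Omega\times\Rb^2\times\Rb^{3\times3}\to\Rb\cup\{+\infty\}$ be a Borel function with the following properties.
\begin{itemize}
\item[$(H_1)$] Either (i) $W(x,\cdot\,;\cdot)$ is continuous on $\Rb^2\times K_M$ for all $x$ and $M$, or (ii) $W(\cdot,x_3,y_\alpha;\cdot)$ is continuous on $\omega\times K_M$ for all $x_3$, $y_\alpha$ and $M$.
\item[$(H_2)$] There is $\beta\ge1$ such that $\frac1\beta\Phi(\xi)-\beta\le W(x,y_\alpha;\xi)\le\beta(1+\Phi(\xi))$ everywhere.
\item[$(H_3)$] $W(x,\cdot\,;\xi)$ is $(0,1)^2$-periodic.
\end{itemize}
We distinguish two cases.
\begin{itemize}
\item[$(A)$] $p<3$, or $h$ is bounded.
\item[$(B)$] $p\ge3$, $\omega$ is Lipschitz, and the following two conditions hold.
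\begin{itemize}
\item[$(B_1)$] There are $s,C_h>0$ such that
$$\frac3p+\frac1s>1,\qquad h(\lambda t)\le C_h\lambda^{-s}(1+h(t))\quad\text{for }t\in\Rb,\ 0<\lambda\le1.$$
\item[$(B_2)$] For a.e.\ $x^0_\alpha\in\omega$ and every $\eta\in(0,1)$ there are $r,M>0$ such that
$$W(x_\alpha,x_3,y_\alpha;\xi)\ge(1-\eta)W(x^0_\alpha,x_3,y_\alpha;\xi)$$
whenever $|x_\alpha-x_\alpha^0|<r$ and $\Phi(\xi)>M$.
\end{itemize}
\end{itemize}

\begin{rmk}
The setting of \cite{BB} is $h\equiv0$ with $(H_1)$(i), after a harmless change of $W$ on a null set of points $x$. Alternative (ii) allows sharp interfaces inside the cell, and is the case left out in Remark 1.1 of \cite{BB}. For $p<3$ one may take $h(1)=0$ and $h=+\infty$ elsewhere, which describes incompressible films.

Condition $(B_1)$ does not restrict the growth of $h$ at infinity. It holds for $t^{-s}+e^t$ if $3/p+1/s>1$, and for $(\log t)^2$ and $t^2-\log t$ whatever $p$ is, all these functions being extended by $+\infty$ to $t\le0$. Condition $(B_2)$ is automatic if $W$ does not depend on $x_\alpha$.
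\end{rmk}

As usual, maps defined on a planar set are identified with maps independent of $x_3$. Our main result is the following.

\begin{thm}\label{main}
Assume $(H_1)$--$(H_3)$ and either $(A)$ or $(B)$. Then for all $x_\alpha\in\omega$ and $\xib\in\Rb^{3\times2}$ the limit
\begin{equation}\label{whom}
\begin{split}
\Wh(x_\alpha;\xib):=\lim_{T\to+\infty}\inf_\varphi\Big\{&\frac1{2T^2}\int_{(0,T)^2\times I}W(x_\alpha,y_3,y_\alpha;\xib+D_\alpha\varphi|D_3\varphi)\,dy:\\
&\varphi\in W^{1,p}((0,T)^2\times I;\Rb^3),\ \varphi=0\text{ on }\partial(0,T)^2\times I\Big\}
\end{split}
\end{equation}
exists. It defines a Carath\'eodory function with $\frac1\beta|\xib|^p-\beta\le\Wh\le C(1+|\xib|^p)$. As $\e\to0$, the functionals $\mathcal I_\e$ $\Gamma$-converge in $L^p(\Omega;\Rb^3)$ to
$$\mathcal I_{\rm hom}(u):=\begin{cases}\displaystyle2\int_\omega\Wh(x_\alpha;D_\alpha u)\,dx_\alpha&\text{if }u\in W^{1,p}(\omega;\Rb^3),\\ +\infty&\text{otherwise.}\end{cases}$$
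\end{thm}

The theorem is compatible with clamping and dead loads. Let $\Sigma:=\omega\times\{\pm1\}$, $f\in L^{p'}(\Omega;\Rb^3)$ and $g\in L^{p'}(\Sigma;\Rb^3)$, and put
$$\mathcal E_\e(u):=\mathcal I_\e(u)-\int_\Omega f\cdot u\,dx-\int_\Sigma g\cdot u\,d\mathcal H^2$$
on the set $\mathcal V_\e$ of all $u\in W^{1,p}(\Omega;\Rb^3)$ with $u=(x_\alpha,\e x_3)$ on $\partial\omega\times I$.

\begin{coro}\label{cor}
Under the hypotheses of Theorem \ref{main}, let $\omega$ be Lipschitz and let $u_\e\in\mathcal V_\e$ satisfy $\mathcal E_\e(u_\e)\le\inf_{\mathcal V_\e}\mathcal E_\e+o(1)$. Then $u_\e$ stays bounded in $W^{1,p}(\Omega;\Rb^3)$ as $\e\to0$, and each of its weak limit points minimizes
$$\mathcal I_{\rm hom}(v)-\int_\omega\Big(\int_If\,dx_3+g(\cdot,1)+g(\cdot,-1)\Big)\cdot v\,dx_\alpha$$
among all $v\in(x_\alpha,0)+W^{1,p}_0(\omega;\Rb^3)$.
\end{coro}

The restriction on the exponents cannot be relaxed.

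\begin{thm}\label{sharp}
Assume $(H_2)$ and $h=+\infty$ on $(-\infty,0]$. Suppose that for all small $t>0$,
$$h(t)\ge c\,t^{-p/(p-3)}\ \text{ with }c>0\quad\text{if }p>3,\qquad h(t)=+\infty\quad\text{if }p=3.$$
Then, for $p\ge3$, the infimum in \eqref{whom} is $+\infty$ for all $T$, $x_\alpha$ and $\xib$, whereas the $\Gamma$-upper limit of $\mathcal I_\e$ is finite at $u=(x_\alpha,0)$.
\end{thm}

Thus, if $\omega$ is Lipschitz and $(H_1)$--$(H_3)$ and $(B_2)$ hold, formula \eqref{whom} gives the $\Gamma$-limit for $h(t)=t^{-s}$ \emph{if and only if} $3/p+1/s>1$. For incompressible films it does so \emph{if and only if} $p<3$. We do not identify the $\Gamma$-limit of a periodic film in the remaining range, and we do not know whether $(B_2)$ is needed. As in the works on membranes quoted above, the constraint bears on the pointwise Jacobian and no injectivity is imposed.

In case $(A)$ we restore the constraint with the convex integration theorem of Koumatos, Rindler and Wiedemann \cite{KRW}. This is impossible for $p\ge3$ and $\det\xi>0$, because the Jacobian is then a null Lagrangian. Case $(B)$ is the core of the paper, and there we use the free faces of the film. We compose the given deformation with a map that pinches the film along a closed curve. The resulting trace is independent of $x_3$, so it can be cut off as a two-dimensional map and then inflated again. Plain pinching would be too expensive for $s\ge1$. We compensate for it by curling the film into figure-eight loops that refine towards the curve.

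Several ingredients are borrowed. Conti and Dolzmann \cite{CD2} introduced the idea of composing, instead of adding, and of controlling the composition by averaging over translations. Our loops are an explicit regular homotopy in the sense of Whitney \cite{Wh}, and their dyadic refinement is modelled on branching constructions such as \cite{BCDM}. Non-degenerate piecewise affine replacements appear in \cite{AM,NPP}. The lower bound uses the blow-up method of Fonseca and M\"uller \cite{FM}. The test functions in the proof of Theorem \ref{sharp} are of a type familiar from mappings of finite distortion \cite{HK}.

Section 2 contains the filling and gluing lemmas and the properties of $\Wh$. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3, and Theorem \ref{sharp} in Section 4. The pinching maps are constructed in the Appendix.

\section{Preliminary results}

The hypotheses of Theorem \ref{main} are in force in Sections 2 and 3. Adding a constant to $W$ and enlarging $\beta$, we may assume that
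\begin{equation}\label{growth}
\tfrac1\beta\Phi\le W\le\beta(1+\Phi).
\end{equation}
We denote by $Q(x_\alpha,r)$ the open square with centre $x_\alpha$ and side $r$. All squares have sides parallel to the axes. For $U\subset\Rb^2$ bounded and open, $\mathcal W(U)$ is the space of maps on $U\times I$ whose extension by zero lies in $W^{1,p}(\Rb^2\times I;\Rb^3)$. If $U$ is Lipschitz, these are the $W^{1,p}$ maps that vanish on $\partial U\times I$. A \emph{polygon} is a bounded Lipschitz open set whose boundary is a finite union of segments.

In case $(B)$, the inequality $3/p+1/s>1$ allows us to fix $b>0$ such that
\begin{equation}\label{theta}
\theta:=\max\{pb,\ s(1-3b)\}<1.
\end{equation}
Note that $1-3b>0$, since $p\ge3$. Put $S_\e:=\diag(1,1,\e)$, so that $D_\e u=Du\,S_\e^{-1}$. For a polygon $P$, let $\mathcal N_\rho:=\{\dist(\cdot,\partial P)<\rho\}$ and
$$a_\e:=1+\big(\e/\dist(\cdot,\partial P)\big)^\theta\ \text{ in }P,\qquad a_\e:=1\ \text{ outside }P.$$
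The next lemma is proved in the Appendix.

\begin{lemma}[Pinching]\label{pinch}
Assume $(B)$ and let $P$ be a polygon. There are constants $\sigma_P,C_P>0$ and a ball $B\subset\Rb^3$ centred at $0$ with the following property. Set $\widehat P:=P\cup\mathcal N_{\sigma_P}$. For $0<\e\le\sigma_P$ there are $W^{1,p}$ maps $\Psi_z:\widehat P\times I\to\Rb^2\times I$, $z\in B$, jointly continuous in $(z,x)$, such that, with $G_z:=S_\e D\Psi_zS_\e^{-1}$:
\begin{itemize}
\item[(a)] $\Psi_z$ is the identity on $(P\setminus\mathcal N_{C_P\e})\times I$, and it moves $x_\alpha$ by at most $C_P\e$ everywhere;
\item[(b)] on $(\widehat P\setminus P)\times I$, $\Psi_z$ is independent of $x_3$, $|G_z|\le C_P$ and $\Psi_0(x)=(x_\alpha,0)$;
\item[(c)] a.e.\ in $P\times I$, $0<\det G_z\le1$ and $|G_z|^p+(\det G_z)^{-s}\le C_Pa_\e$;
\item[(d)] for every Borel function $F\ge0$,
$$\frac1{|B|}\int_B\int_{\widehat P\times I}a_\e\,F\circ\Psi_z\,dx\,dz\le C_P\int_{\Rb^2\times I}F\,dx.$$
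\end{itemize}
\end{lemma}

In case $(A)$ its role is played by the following fact.

\begin{lemma}\label{repair}
Assume $(A)$. Let $O\subset\Rb^3$ be bounded and open, $w\in W^{1,p}(O;\Rb^3)$ and $\e>0$. There is $v\in w+W^{1,p}_0(O;\Rb^3)$ such that
$$\int_O\big(\Phi(D_\e v)+\e^{-p}|v-w|^p\big)dx\le C\int_O(1+|D_\e w|^p)\,dx,$$
where $C$ depends only on $p$ and $h$.
\end{lemma}

\begin{proof}
If $h$ is bounded, take $v=w$. Let $p<3$. We use the convex integration principle of \cite[Section 4]{KRW} for the constraint $\det\xi=1$, whose hypotheses are verified in \cite[Section 5]{KRW}. It states that for a cube $K$ and $w\in W^{1,p}(K;\Rb^3)$ there is $v\in w+W_0^{1,p}(K;\Rb^3)$ with
$$\det Dv=1\ \text{ a.e.},\qquad\int_K|Dv-Dw|^p\,dx\le C\int_K|\det Dw-1|^{p/3}\,dx.$$
By scaling, $C$ does not depend on $K$. Pass to the variables $S_\e x$, in which $D_\e$ is the ordinary gradient, and split $S_\e O$ into countably many cubes of side at most $\e$. It remains to apply this statement and Poincar\'e's inequality in each cube.
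\end{proof}

We now show that any planar map can be inflated to a deformation of finite energy with the same lateral trace.

\begin{lemma}[Filling]\label{fill}
Let $U\subset\Rb^2$ be bounded and open, $V\in W^{1,p}(U;\Rb^3)$ and $\e>0$. In case $(A)$ put $\mathcal R:=0$. In case $(B)$ assume that $\partial U$ is covered by $k$ rectifiable curves of total length $L$, and put $\mathcal R:=\e(L+k\e)$. Then there is $v\in V+\mathcal W(U)$ such that
$$\int_{U\times I}\big(\Phi(D_\e v)+\e^{-p}|v-V|^p\big)dx\le C\Big(\int_U(1+|DV|^p)\,dx_\alpha+\mathcal R\Big),$$
where $C$ depends only on $p$ and $h$.
\end{lemma}

\begin{proof}
Case $(A)$ follows from Lemma \ref{repair}. Assume $(B)$.

\emph{Step 1: a triangulation.} Let $\delta:=\frac1{10}\min\{\e,\dist(\cdot,\Rb^2\setminus U)\}$. The $t$-neighbourhood of $\partial U$ has area at most $Ct(L+kt)$. Since $\theta<1$, this gives
\begin{equation}\label{tube}
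\int_U(\e/\delta)^\theta\,dx_\alpha\le C(|U|+\mathcal R).
\end{equation}
Consider the maximal closed dyadic squares $Q$ whose side $r_Q$ satisfies $r_Q\le\min_Q\delta$. They form a locally finite tiling of $U$. As $\delta$ is $\frac1{10}$-Lipschitz, we have $r_Q\le\delta\le3r_Q$ on $Q$, and $r_Q/2\le\delta\le4r_Q$ on the concentric square $7Q$. Hence the squares $7Q$ lie in $U$ and have bounded overlap, and the sides of two touching squares differ by a factor of at most $2$.

Join the centre of each $Q$ to all corners of squares of the tiling that lie on $\partial Q$. This yields a triangulation of $U$ by right isosceles triangles, at most eight of which meet at a vertex. The hypotenuse $r_\tau$ of a triangle $\tau\subset Q$ is comparable to $r_Q$ and is at most $\e$. Put $\lambda_\tau:=(\e/r_\tau)^b\ge1$.

\emph{Step 2: a non-degenerate interpolant.} For a vertex $q$, let $V_q$ be the mean of $V$ on the disc with centre $q$ and radius $\delta(q)$, and let $\rho_q:=\delta(q)^{1-b}\e^b$. We enumerate the vertices and choose values $w_q$ in the ball $B(V_q,\rho_q)\subset\Rb^3$ one at a time.

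For each triangle having $q$ as a vertex, take a line in $\Rb^3$ through the values already assigned to its other vertices. Eight tubes of radius $\rho_q/4$ cannot cover a ball of radius $\rho_q$, as one sees by comparing volumes. So we can choose $w_q$ at distance at least $\rho_q/4$ from all these lines.

Let $w$ be the continuous piecewise affine map with these nodal values. At the vertices of $\tau$, $\rho_q$ is comparable to $r_\tau\lambda_\tau$. The triangle $w(\tau)$ therefore has a base and a corresponding height of length at least $c\,r_\tau\lambda_\tau$. Thus
\begin{equation}\label{nondeg}
|D_1w\wedge D_2w|\ge c\lambda_\tau^2\quad\text{on }\tau.
\end{equation}
For $\tau\subset Q$, Poincar\'e's inequality on $7Q$ gives
\begin{equation}\label{interp}
\int_\tau\big(|Dw|^p+r_\tau^{-p}|w-V|^p\big)dx_\alpha\le C\int_{7Q}|DV|^p\,dx_\alpha+C|Q|\lambda_\tau^p.
\end{equation}

\emph{Step 3: inflation.} Let $\Delta$ be a fixed right isosceles triangle with unit hypotenuse. Let $\psi=(\psi_\alpha,\psi_3)$ be the map $\Psi_0$ of Lemma \ref{pinch} for $P=\Delta$ and for one fixed value of the small parameter. Then $\psi$ is bounded, $\psi(y)=(y_\alpha,0)$ on $\partial\Delta\times I$, and
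$$0<\det D\psi\le1,\qquad\int_{\Delta\times I}\big(|D\psi|^p+(\det D\psi)^{-s}\big)dy<\infty.$$
Given $\tau$, let $\Pi$ be a similarity of $\Delta$ onto $\tau$, with $D\Pi=r_\tau R$ and $R\in SO(2)$. Let $w_\tau$ be the affine extension of $w|_\tau$, and set
$$e_\tau:=\lambda_\tau^3\,\frac{D_1w_\tau\wedge D_2w_\tau}{|D_1w_\tau\wedge D_2w_\tau|^2}.$$
Then $\det(Dw_\tau|e_\tau)=\lambda_\tau^3$, and $|e_\tau|\le C\lambda_\tau$ by \eqref{nondeg}. Define $v$ on $\tau\times I$ by
$$v(\Pi y_\alpha,y_3):=w_\tau(\Pi\psi_\alpha(y))+r_\tau\psi_3(y)\,e_\tau.$$
We have $v=w$ on $\partial\tau\times I$ and $|v-w|\le Cr_\tau(|Dw_\tau|+\lambda_\tau)$. With $\widehat R:=\diag(R,1)$,
$$D_\e v=(Dw_\tau|e_\tau)\,\widehat R\,D\psi\,\widehat R^{T}\diag(1,1,r_\tau/\e).$$
Consequently
$$|D_\e v|\le C(|Dw_\tau|+\lambda_\tau)|D\psi|,\qquad\det D_\e v=(r_\tau/\e)^{1-3b}\det D\psi\in(0,1].$$
By $(B_1)$ with $t=1$, $h(\det D_\e v)\le C(\det D_\e v)^{-s}$. Using \eqref{theta} and \eqref{interp} we obtain
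$$\int_{Q\times I}\big(\Phi(D_\e v)+\delta^{-p}|v-V|^p\big)dx\le C\int_{7Q}|DV|^p\,dx_\alpha+C\int_Q(\e/\delta)^\theta\,dx_\alpha.$$
Summing over $Q$ and using \eqref{tube} proves the estimate. The traces of $v$ match across the prisms, so $v\in W^{1,p}(U\times I;\Rb^3)$. Finally $(v-V)/\delta\in L^p$. Hence $v-V$ is the limit in $W^{1,p}$ of its products with the usual cut-off functions of $\dist(x_\alpha,\partial U)$, and $v-V\in\mathcal W(U)$.
\end{proof}

The next lemma replaces the cut-off argument of the unconstrained theory. Given a point $x^0_\alpha$ and $r>0$, write $Q_r:=Q(x_\alpha^0,r)$ and $Z_\sigma:=Q_{(1+\sigma)r}\setminus\overline Q_{(1-\sigma)r}$.

\begin{lemma}[Gluing]\label{glue}
There are $\sigma_0\in(0,\frac14)$ and $C>0$, depending only on $p$ and $h$, with the following property. Let $0<\sigma\le\sigma_0$ and $0<\e\le\sigma r/C$. Let $\ell:\Rb^2\to\Rb^3$ be affine with gradient $\xib$, and let $u\in W^{1,p}(Q_{(1+2\sigma)r}\times I;\Rb^3)$ with $\Phi(D_\e u)\in L^1$. Then there is $v\in\ell+\mathcal W(Q_{(1+\sigma)r})$ such that $v=u$ on $Q_{(1-\sigma)r}\times I$ and
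$$\int_{Z_\sigma\times I}\Phi(D_\e v)\,dx\le C\int_{Z_{2\sigma}\times I}\Big(1+|\xib|^p+\Phi(D_\e u)+\frac{|u-\ell|^p}{(\sigma r)^p}\Big)dx.$$
\end{lemma}

\begin{proof}
Replacing $u$ by $r^{-1}u(x^0_\alpha+rx_\alpha,x_3)$ and $\e$ by $\e/r$, we may take $x_\alpha^0=0$ and $r=1$. Let $F$ be a Borel representative of the integrand on the right, extended by zero outside $Z_{2\sigma}\times I$. Let $\zeta\in C_c^\infty(Q_{1+\sigma};[0,1])$ equal $1$ on $Q_1$, with $|D\zeta|\le C/\sigma$, and let $U:=Q_{1+\sigma}\setminus\overline Q_1$. In case $(A)$ it suffices to modify $\zeta u+(1-\zeta)\ell$ on $U\times I$ by Lemma \ref{repair}.

In case $(B)$ apply Lemma \ref{pinch} to $P=Q_1$. We may assume $\sigma\le\sigma_P$ and $C_P\e<\sigma/2$. Then $\Psi_z$ is the identity on $Q_{1-\sigma}\times I$ and maps $Z_\sigma\times I$ into $Z_{2\sigma}\times I$.

Fix Borel representatives of $u$ and $Du$. We claim that for a.e.\ $z$,
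\begin{equation}\label{chain}
u\circ\Psi_z\in W^{1,p}(Q_{1+\sigma}\times I;\Rb^3),\qquad D_\e(u\circ\Psi_z)=\big((D_\e u)\circ\Psi_z\big)G_z.
\end{equation}
This is clear if $u$ is smooth up to the boundary. In general take such maps $u_j$ with $\sum_j\|u_j-u\|^p_{W^{1,p}}<\infty$, and apply (d) to $\sum_j(|u_j-u|^p+|D_\e u_j-D_\e u|^p)$. Since $|G_z|^p\le Ca_\e$, it follows that for a.e.\ $z$ we can pass to the limit in $L^p$ in $u_j\circ\Psi_z$ and in its gradient. This proves the claim.

By (d) again, we can choose $z$ such that \eqref{chain} holds and
\begin{equation}\label{goodz}
\int_{Z_\sigma\times I}a_\e\,F\circ\Psi_z\,dx\le2C_P\int F\,dx.
\end{equation}
Set $\tilde u:=u\circ\Psi_z$. In $(Z_\sigma\cap Q_1)\times I$, property (c) and $(B_1)$ give
$$\Phi(D_\e\tilde u)\le C\big(|G_z|^p+(\det G_z)^{-s}\big)\big(1+\Phi(D_\e u)\big)\circ\Psi_z\le Ca_\e\,F\circ\Psi_z.$$
In $U\times I$ the map $\tilde u$ is independent of $x_3$, and (a) and (b) give
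$$|D\tilde u|^p+\sigma^{-p}|\tilde u-\ell|^p\le C\,F\circ\Psi_z.$$
So the planar map $V:=\zeta\tilde u+(1-\zeta)\ell$ satisfies $\int_U(1+|DV|^p)\le C\int F$, by \eqref{goodz}. Let $v:=\tilde u$ on $Q_1\times I$, and on $U\times I$ let $v$ be given by Lemma \ref{fill} applied to $V$. Since $\mathcal R\le C\e\le C\sigma\le C\int F$, this map has the required properties.
\end{proof}

We turn to the cell formula. For $\varphi\in\mathcal W(U)$ write $\xi_\varphi:=(\xib+D_\alpha\varphi|D_3\varphi)$, and let
$$\mu(x_\alpha,\xib;U):=\inf_{\varphi\in\mathcal W(U)}\int_{U\times I}W(x_\alpha,y_3,y_\alpha;\xi_\varphi)\,dy.$$

\begin{lemma}\label{welldef}
For all $x_\alpha$ and $\xib$, and every sequence of squares $Q^j$ with sides tending to $+\infty$,
$$\lim_{j\to\infty}\frac{\mu(x_\alpha,\xib;Q^j)}{2|Q^j|}=\inf_{T\in\Nb}\frac{\mu(x_\alpha,\xib;(0,T)^2)}{2T^2}.$$
In particular $\Wh$ is well defined and equals the right-hand side. Moreover $\frac1\beta|\xib|^p\le\Wh(x_\alpha;\xib)\le C(1+|\xib|^p)$.
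\end{lemma}

\begin{proof}
We omit $x_\alpha$ and $\xib$ from the notation. The set function $\mu$ is invariant under integer translations. It is subadditive on finite partitions into open sets, up to null sets. If $\partial U$ is covered by $k$ segments of total length $L$, Lemma \ref{fill} with $\e=1$ gives
\begin{equation}\label{mubound}
\mu(U)\le C\big((1+|\xib|^p)|U|+L+k\big).
\end{equation}
Let $Q$ have side $S>2T$. The cells $T(\mathbf i+(0,1)^2)$, $\mathbf i\in\Zb^2$, contained in $Q$ fill a rectangle. Applying \eqref{mubound} to the rest of $Q$, we find
$$\mu(Q)\le S^2T^{-2}\mu((0,T)^2)+C(1+|\xib|^p)TS.$$
Conversely, $Q$ lies in a square with integer vertices and side $T'\in[S,S+2]$, so that
$$\mu((0,T')^2)\le\mu(Q)+C(1+|\xib|^p)S.$$
These two inequalities prove the first assertion. The bounds follow from Jensen's inequality and from \eqref{mubound}.
\end{proof}

\begin{lemma}\label{cara}
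The function $\Wh$ is Borel measurable in $x_\alpha$, and
$$|\Wh(x_\alpha;\xib)-\Wh(x_\alpha;\xib')|\le C(1+|\xib|+|\xib'|)^{p-1}|\xib-\xib'|.$$
\end{lemma}

\begin{proof}
Fix $T$ and $\xib$. The pairs $(\xi_\varphi,\Phi(\xi_\varphi))$ with $\varphi\in\mathcal W((0,T)^2)$ and $\Phi(\xi_\varphi)\in L^1$ form a subset of the separable space $L^p\times L^1$. Choose a countable dense family in this subset. Any convergent sequence of such pairs has a subsequence that converges a.e.\ and whose second components are dominated in $L^1$. At almost every point its first components then stay in some $K_M$. By $(H_1)$ and dominated convergence, the integrals of $W$ converge for every $x_\alpha$. Hence $\mu(\cdot,\xib;(0,T)^2)$ is a countable infimum of Borel functions, and so is $\Wh(\cdot\,;\xib)$.

Next let $0<\sigma\le1$. On the frame $Q(0,(1+\sigma)S)\setminus\overline Q(0,S)$, interpolate with a cut-off function between $\xib y_\alpha$ on the inner boundary and $\xib'y_\alpha$ on the outer one. The resulting map satisfies $|DV|\le|\xib|+|\xib'|+C|\xib-\xib'|/\sigma$. Use Lemma \ref{fill} on the frame and any competitor for $\xib$ on the inner square. Letting $S\to\infty$, we get
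$$(1+\sigma)^2\Wh(x_\alpha;\xib')\le\Wh(x_\alpha;\xib)+C\sigma\big(1+|\xib|^p+|\xib'|^p+\sigma^{-p}|\xib-\xib'|^p\big).$$
Now take $\sigma=|\xib-\xib'|/(1+|\xib|+|\xib'|)$, and exchange the roles of $\xib$ and $\xib'$.
\end{proof}

The last lemma of this section lets us freeze the slow variable at bounded energy levels. Define
$$o_M(x^0_\alpha,r):=\limsup_{\e\to0}\frac1{r^2}\int_{Q(x_\alpha^0,r)\times I}\ \sup_{\xi\in K_M}\Big|W\Big(x_\alpha,x_3,\frac{x_\alpha}\e;\xi\Big)-W\Big(x^0_\alpha,x_3,\frac{x_\alpha}\e;\xi\Big)\Big|dx.$$

\begin{lemma}\label{freeze}
For a.e.\ $x_\alpha^0\in\omega$ and all $M\in\Nb$, $o_M(x_\alpha^0,r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
By $(H_1)$, all suprema below can be taken over countable sets and are measurable. Under (i), $x\mapsto W(x,\cdot\,;\cdot)$ is a bounded measurable map into the separable Banach space $X:=C([0,1]^2\times K_M)$. Thus $x_\alpha\mapsto W(x_\alpha,\cdot,\cdot\,;\cdot)$ belongs to $L^1(\omega;L^1(I;X))$, and the claim holds at each of its Lebesgue points.

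Under (ii), take the supremum also over the slow variable in $Q(x^0_\alpha,r)$. This gives a bounded function of $(x_3,y_\alpha)$, periodic in $y_\alpha$, whose integral over $I\times(0,1)^2$ bounds $o_M(x^0_\alpha,r)$. By uniform continuity on compact sets, this function tends to $0$ pointwise as $r\to0$. We conclude by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{main}}

The assertions about $\Wh$ were proved in Lemmas \ref{welldef} and \ref{cara}. We prove the two $\Gamma$-convergence inequalities separately. We write $\mathcal I_\e(u;U)$ for the integral in \eqref{Ie} taken over $U\times I$.

Given $u\in W^{1,p}(\omega;\Rb^3)$ and $x_\alpha^0\in\omega$, put $\xib:=Du(x^0_\alpha)$ and $\ell(x_\alpha):=u(x_\alpha^0)+\xib(x_\alpha-x^0_\alpha)$. We call $x^0_\alpha$ \emph{regular} if it is a Lebesgue point of $\Wh(\cdot\,;Du)$, if the conclusion of Lemma \ref{freeze} holds there, and if
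\begin{equation}\label{diff}
\lim_{r\to0}\frac1{r^2}\int_{Q(x^0_\alpha,r)}\big(|Du-\xib|^p+r^{-p}|u-\ell|^p\big)dx_\alpha=0.
\end{equation}
Almost every point is regular.

\begin{lemma}\label{upper}
For every $u\in W^{1,p}(\omega;\Rb^3)$ there are $u_\e\in u+\mathcal W(\omega)$ such that $u_\e\to u$ in $L^p(\Omega;\Rb^3)$ and $\limsup_{\e\to0}\mathcal I_\e(u_\e)\le\mathcal I_{\rm hom}(u)$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$ and a regular point $x_\alpha^0$. Choose $T\in\Nb$ and $\varphi\in\mathcal W((0,T)^2)$ with
$$\frac1{T^2}\int_{(0,T)^2\times I}W(x_\alpha^0,y_3,y_\alpha;\xi_\varphi)\,dy\le2\Wh(x^0_\alpha;\xib)+\eta.$$
Extend $\varphi$ periodically in $y_\alpha$, and put $w_\e(x):=\ell(x_\alpha)+\e\varphi(x_\alpha/\e,x_3)$. Then $D_\e w_\e(x)=\xi_\varphi(x_\alpha/\e,x_3)$. We split the integral according to whether $\Phi(\xi_\varphi)\le M$, and use the weak convergence of periodic $L^1$ functions to their mean. This gives
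\begin{align*}
\limsup_{\e\to0}\frac{\mathcal I_\e(w_\e;Q(x^0_\alpha,r))}{r^2}\le{}&2\Wh(x^0_\alpha;\xib)+\eta+o_M(x_\alpha^0,r)\\
&+\frac\beta{T^2}\int_{((0,T)^2\times I)\cap\{\Phi(\xi_\varphi)>M\}}(1+\Phi(\xi_\varphi))\,dy.
\end{align*}
Take $M$ large and then $r$ small. For all small $r\le1$ the square $Q=Q(x^0_\alpha,r)$ satisfies
\begin{gather}
\limsup_{\e\to0}\mathcal I_\e(w_\e;Q)\le2\int_Q\Wh(x_\alpha;Du)\,dx_\alpha+2\eta|Q|,\label{v1}\\
\int_Q\big(|Du-\xib|^p+r^{-p}|u-\ell|^p\big)dx_\alpha\le\eta^{p+1}|Q|.\label{v2}
\end{gather}
By Vitali's theorem, finitely many disjoint such squares $Q^i\Subset\omega$ cover $\omega$ up to a set of area less than $\eta$. Denote their data by $r_i,\ell_i,T_i,w^i_\e$.

Let $\zeta_i\in C^\infty_c(Q^i;[0,1])$ equal $1$ on the concentric square $\widetilde Q^i$ of side $(1-\eta)r_i$, with $|D\zeta_i|\le C/(\eta r_i)$. Put $V:=u+\sum_i\zeta_i(\ell_i-u)$. By \eqref{v2}, $\|V-u\|^p_{W^{1,p}}\le C\eta$.

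Let $R^i_\e$ be the rectangle formed by the closed cells $\e T_i(\mathbf i+[0,1]^2)$ contained in $\widetilde Q^i$, and let $U_\e:=\omega\setminus\bigcup_iR^i_\e$. Define $v_\e:=w_\e^i$ on $R^i_\e\times I$. On $U_\e\times I$ let $v_\e$ be given by Lemma \ref{fill} applied to $V$; here $\mathcal R\to0$ as $\e\to0$. Then $v_\e\in u+\mathcal W(\omega)$, $v_\e\to V$ in $L^p$, and by \eqref{v1}
$$\limsup_{\e\to0}\mathcal I_\e(v_\e)\le\mathcal I_{\rm hom}(u)+2\eta|\omega|+C\int_{\omega\setminus\bigcup_i\widetilde Q^i}(1+|DV|^p)\,dx_\alpha.$$
The last domain has area at most $C\eta$, and $V\to u$ in $W^{1,p}$ as $\eta\to0$. So the error terms vanish with $\eta$, and a diagonal argument ends the proof.
\end{proof}

In case $(A)$ we have assumed no continuity in $x_\alpha$ at high energies. We make up for this by removing concentrations.

\begin{lemma}\label{equi}
Assume $(A)$. Let $Q\subset\omega$ be a square and $\e_n\to0$. Let $u_n\to u$ in $L^p(Q\times I;\Rb^3)$ with $\mathcal I_{\e_n}(u_n;Q)$ bounded. Along a subsequence there are $v_n\to u$ in $L^p(Q\times I;\Rb^3)$ such that $\{\Phi(D_{\e_n}v_n)\}$ is equi-integrable and $\mathcal I_{\e_n}(v_n;Q)\le\mathcal I_{\e_n}(u_n;Q)+o(1)$.
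\end{lemma}

\begin{proof}
The scaled gradients $D_{\e_n}u_n$ are bounded in $L^p$. By the theorem of Bocea and Fonseca \cite[Theorem 1.1]{BF}, along a subsequence there are $w_n\to u$ in $L^p$ such that $\{|D_{\e_n}w_n|^p\}$ is equi-integrable and $|\{w_n\ne u_n\}|\to0$.

Every bounded sequence in $L^1$ has a subsequence that becomes equi-integrable after its terms are set to zero on suitable sets of vanishing measure (the decomposition lemma in $L^1$, see \cite{FL}). So there are open sets $O_n\subset Q\times I$, containing $\{w_n\ne u_n\}$, such that $|O_n|\to0$ and $\{\Phi(D_{\e_n}u_n)\mathbf 1_{O_n^c}\}$ is equi-integrable.

Let $v_n$ be obtained by modifying $w_n$ in $O_n$ according to Lemma \ref{repair}. Then $v_n\to u$ in $L^p$, $Dv_n=Du_n$ a.e.\ outside $O_n$, and
$$\int_{O_n}\Phi(D_{\e_n}v_n)\,dx\le C\int_{O_n}(1+|D_{\e_n}w_n|^p)\,dx\to0.$$
Both assertions follow.
\end{proof}

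\begin{lemma}\label{lower}
If $\e_n\to0$ and $u_n\to u$ in $L^p(\Omega;\Rb^3)$, then $\liminf_n\mathcal I_{\e_n}(u_n)\ge\mathcal I_{\rm hom}(u)$.
\end{lemma}

\begin{proof}
We may assume that the energies converge to a finite limit. Then $u\in W^{1,p}(\omega;\Rb^3)$ by \eqref{growth}. Since $W\ge0$ and $\omega$ is, up to a null set, a countable disjoint union of squares, it is enough to prove that
\begin{equation}\label{local}
\liminf_{n\to\infty}\mathcal I_{\e_n}(u_n;Q)\ge2\int_Q\Wh(x_\alpha;Du)\,dx_\alpha
\end{equation}
for every square $Q\subset\omega$. Pass to a subsequence that attains the lower limit. In case $(A)$ we may assume, by Lemma \ref{equi}, that $\{\Phi(D_{\e_n}u_n)\}$ is equi-integrable on $Q\times I$.

Along a further subsequence, the measures $\mathcal I_{\e_n}(u_n;\cdot)$ converge weakly$^*$ on $Q$ to a finite measure $\nu$. Let $\nu^a$ be the density of its absolutely continuous part. Then \eqref{local} will follow from
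\begin{equation}\label{density}
\nu^a(x_\alpha^0)\ge2\Wh(x^0_\alpha;Du(x_\alpha^0))\quad\text{for a.e. }x^0_\alpha\in Q.
\end{equation}
Fix a regular point $x^0_\alpha$ at which $r^{-2}\nu(Q_r)\to\nu^a(x^0_\alpha)<\infty$, where $Q_r=Q(x_\alpha^0,r)$. Let $\mathcal I^0_\e$ be the functional with density $W(x^0_\alpha,x_3,x_\alpha/\e;\cdot)$.

\emph{Step 1: freezing.} We claim that for almost every such point,
\begin{equation}\label{frozen}
\limsup_{r\to0}\limsup_{n\to\infty}r^{-2}\mathcal I^0_{\e_n}(u_n;Q_r)\le\nu^a(x^0_\alpha).
\end{equation}
In case $(B)$, let $\eta\in(0,1)$ and take $M\in\Nb$ from $(B_2)$. For small $r$,
$$(1-\eta)\limsup_nr^{-2}\mathcal I^0_{\e_n}(u_n;Q_r)\le r^{-2}\nu(\overline Q_r)+o_M(x^0_\alpha,r).$$
Letting $r\to0$ and then $\eta\to0$ gives \eqref{frozen}.

In case $(A)$, we may assume that for each $M\in\Nb$ the functions
$$\int_I\big(1+\Phi(D_{\e_n}u_n)\big)\mathbf 1_{\{\Phi(D_{\e_n}u_n)>M\}}\,dx_3$$
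converge weakly in $L^1(Q)$ to some $t_M$. The sequence $t_M$ is non-increasing, and $\int_Qt_M\to0$ by equi-integrability. Hence $t_M\to0$ a.e. By \eqref{growth},
$$\limsup_nr^{-2}\mathcal I^0_{\e_n}(u_n;Q_r)\le r^{-2}\nu(\overline Q_r)+o_M(x^0_\alpha,r)+\beta r^{-2}\int_{Q_r}t_M\,dx_\alpha.$$
So \eqref{frozen} holds if $x^0_\alpha$ is a Lebesgue point of every $t_M$ and $t_M(x^0_\alpha)\to0$.

\emph{Step 2: gluing.} Fix $\sigma\le\sigma_0$ and a small $r$. For large $n$, Lemma \ref{glue} applied to $u_n$ gives a map $v_n\in\ell+\mathcal W(Q_{(1+\sigma)r})$. Writing $v_n=\ell+\e_n\varphi_n(x_\alpha/\e_n,x_3)$ and using Lemma \ref{welldef}, we see that
$$\mathcal I^0_{\e_n}(v_n;Q_{(1+\sigma)r})\ge\e_n^2\,\mu(x_\alpha^0,\xib;\e_n^{-1}Q_{(1+\sigma)r})\longrightarrow2(1+\sigma)^2r^2\Wh(x^0_\alpha;\xib).$$
On the other hand $v_n=u_n$ on $Q_{(1-\sigma)r}\times I$. The estimate of Lemma \ref{glue} and \eqref{growth} therefore yield
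\begin{align*}
2\Wh(x^0_\alpha;\xib)\le{}&\limsup_nr^{-2}\mathcal I^0_{\e_n}(u_n;Q_r)+C\sigma(1+|\xib|^p)\\
&+Cr^{-2}\nu(\overline Z_{2\sigma})+C\sigma^{-p}r^{-2-p}\int_{Q_{2r}}|u-\ell|^p\,dx_\alpha.
\end{align*}
As $r\to0$ we have $r^{-2}\nu(\overline Z_{2\sigma})\to8\sigma\nu^a(x^0_\alpha)$, and the last term tends to $0$ by \eqref{diff}. In view of \eqref{frozen},
$$2\Wh(x^0_\alpha;\xib)\le\nu^a(x^0_\alpha)+C\sigma\big(1+|\xib|^p+\nu^a(x_\alpha^0)\big).$$
Letting $\sigma\to0$ proves \eqref{density}.
\end{proof}

Lemmas \ref{upper} and \ref{lower} complete the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
The map $(x_\alpha,\e x_3)$ belongs to $\mathcal V_\e$ and has bounded energy. By \eqref{growth} and the Poincar\'e and trace inequalities, $u_\e$ is bounded in $W^{1,p}$. The loading terms and the lateral trace are weakly continuous. In view of Lemma \ref{lower}, it remains to find a recovery sequence in $\mathcal V_\e$ for each $u\in(x_\alpha,0)+W^{1,p}_0(\omega;\Rb^3)$. By Lemma \ref{cara}, density and a diagonal argument, we may assume that $u-(x_\alpha,0)$ has compact support.

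Take a polygon $P\Subset\omega$ containing this support. On $P\times I$ use the sequence of Lemma \ref{upper}, with $P$ in place of $\omega$. Its trace on $\partial P\times I$ is $(x_\alpha,0)$. On $(\omega\setminus\overline P)\times I$ proceed as follows.
\begin{itemize}
\item In case $(A)$, take $(x_\alpha,\min\{\e,\dist(x_\alpha,P)\}x_3)$, whose scaled gradient is bounded. Modify it by Lemma \ref{repair} on the layer $0<\dist(x_\alpha,P)<\e$.
\item In case $(B)$, take $S_\e\Psi_0$, where $\Psi_0$ is associated with the polygon $Q\setminus\overline P$ and $Q\Supset\omega$ is a square. Its scaled gradient is $G_0$, and $\Phi(G_0)\le Ca_\e$.
\end{itemize}
In both cases the map equals $(x_\alpha,0)$ on $\partial P\times I$. It equals $(x_\alpha,\e x_3)$ outside a layer of width $O(\e)$, and this layer carries energy $O(\e)$. We thus obtain a sequence in $\mathcal V_\e$ that converges to $u$ and whose energies have upper limit at most $\mathcal I_{\rm hom}(u)+C|\omega\setminus P|$, with $C$ independent of $P$. Finally let $P$ exhaust $\omega$ and diagonalize.
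\end{proof}

\section{Proof of Theorem \ref{sharp}}

The maps $(x_\alpha,\e x_3)$ have bounded energy and converge to $(x_\alpha,0)$, which proves the second assertion.

For the first, suppose that some competitor $\varphi$ in \eqref{whom} has finite energy. Put $\mathcal C:=(0,T)^2\times I$, $v:=\xib y_\alpha+\varphi$ and $J:=\det Dv$. By $(H_2)$,
$$J>0\ \text{ a.e.},\qquad1/J\in L^{s_*}(\mathcal C),\qquad\text{where }s_*:=\frac p{p-3}\in(1,+\infty].$$
The trace of $v$ on the face $\{y_2=0\}$ takes values in a line. After a rotation of the target we may assume that $w:=(v_2,v_3)$ vanishes on this face. Let $\zeta\in C_c^\infty(\Rb^3;[0,1])$ equal $1$ on a small cube $K$ centred at $(T/2,0,0)$ and vanish near the other five faces of $\mathcal C$. Set
$$m:=\frac{2p-3}{p-1}\in\Big[\frac32,2\Big),\qquad\vartheta:=\frac{m-1}m,\qquad\text{so that}\quad\vartheta+\frac\vartheta{s_*}+\frac2p=1.$$

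For $\tau>0$, consider the smooth, bounded and Lipschitz vector field
$$H(z):=(\tau^2+z_2^2+z_3^2)^{-m/2}(0,z_2,z_3),$$
and let $\varrho:=(\tau^2+|w|^2)^{1/2}$. Then $|H(v)|\le\varrho^{1-m}$ and $(\operatorname{div}H)(v)\ge(2-m)\varrho^{-m}$. The map $\zeta^mH(v)$ lies in $W^{1,p}_0(\mathcal C;\Rb^3)$. Since $p\ge3$, it is an admissible test function in Piola's identity $\operatorname{div}\cof Dv=0$. This gives
$$\int_{\mathcal C}\zeta^m(\operatorname{div}H)(v)\,J\,dy=-\int_{\mathcal C}H(v)\cdot(\cof Dv)D(\zeta^m)\,dy.$$
The integral $X_\tau:=\int_{\mathcal C}(\zeta/\varrho)^mJ\,dy$ is finite. By H\"older's inequality,
$$(2-m)X_\tau\le C\int_{\mathcal C}(\zeta/\varrho)^{m-1}|Dv|^2\,dy\le CX_\tau^\vartheta\,\|1/J\|_{L^{s_*}}^\vartheta\|Dv\|^2_{L^p}.$$
As $\vartheta<1$, $X_\tau$ is bounded independently of $\tau$. Letting $\tau\to0$, we find $|w|^{-m}J\in L^1(K\cap\mathcal C)$.

Since $1+1/s_*=m/p'$, H\"older's inequality now shows that $1/|w|\in L^{p'}(K\cap\mathcal C)$. But $|w|/y_2\in L^p(K\cap\mathcal C)$ by Hardy's inequality. The product $1/y_2$ would then be integrable on $K\cap\mathcal C$, which is false. \hfill$\square$

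\section{Appendix}

Here we prove Lemma \ref{pinch}. We first work with a straight wall $\{d=0\}$, in coordinates $(t,d,x_3)\in\Rb\times\Rb\times I$. We write $X\approx Y$ when $X/Y$ lies between two positive constants. Fix a smooth $\zeta:\Rb\to[0,1]$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,+\infty)$.

\medskip
\emph{Step 1: a family of plane curves.} Choose $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{k\in\Zb}\chi(2^kd)^2=1$ for all $d>0$. For $0<d\le1$ put
$$q(t,d):=\sqrt2\sum_{k\ge0}\chi(2^kd)\cos(2^kt),\qquad Y(t,d):=\int_0^t\big(1-q^2,\ q\big)(t',d)\,dt'.$$
At most two terms of the sum are non-zero, they are consecutive, and $2^k\approx1/d$ for both. Thus $|q|\le2$, and the means of $q$ and of $1-q^2$ in $t$ vanish.

It follows that each component of $Y$ is locally a sum of boundedly many terms $c(d)\sin(jt)/j$. Here $j\in\Nb$, $j\approx1/d$, and $c(d)$ is a bounded multiple of one factor $\chi(2^kd)$ or of a product of two. So $Y$ is $2\pi$-periodic in $t$, and
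\begin{equation}\label{Y}
|D^iY|\le Cd^{1-i},\qquad i=0,1,2.
\end{equation}
Let $\Lambda(d):=c_0\,\zeta(2d)\,d^{-b}$, with $c_0>0$ so small that $\Lambda|Y|\le\frac14$. Define
$$\gamma(t,d):=(t,0)+\Lambda(d)Y(t,d)\quad\text{for }0<d\le1,\qquad\gamma(t,d):=(t,0)\quad\text{for }d\ge1.$$
This is a smooth map, and $\gamma_t=\big(1+\Lambda(1-q^2),\ \Lambda q\big)$.

If $|q|\le\frac12$, the first component of $\gamma_t$ is at least $1+\frac34\Lambda$. If $|q|>\frac12$, then $|\gamma_t|\ge\max\{\Lambda/2,\,1-3\Lambda\}$. In both cases $|\gamma_t|\ge(1+\Lambda)/9$, so every curve $\gamma(\cdot,d)$ is regular. Let $n$ be its unit normal, oriented so that $\det(\gamma_t|n)=|\gamma_t|$. By \eqref{Y}, for $0<d\le3$,
\begin{equation}\label{gamma}
|\gamma_t|\approx d^{-b},\qquad|\gamma_d|\le Cd^{-b},\qquad|D\gamma_t|\le Cd^{-1-b},\qquad|Dn|\le C/d.
\end{equation}

\medskip
\emph{Step 2: the model map.} Let $\kappa$ be smooth on $(0,+\infty)$, with $\kappa'>0$, $\kappa(d)=d^{1-b}$ for $d\le\frac12$ and $\kappa(d)=d$ for $d\ge1$. For a constant $\rho_0\in(0,\frac18]$, to be fixed later, let
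$$\rho(d):=\zeta(d-1)\,\rho_0d^{1-b}+1-\zeta(d-1)\in(0,1].$$
Define $\phi=(\phi_1,\phi_2,\phi_3)$ for $d>0$ by
$$(\phi_1,\phi_3):=\gamma(t,d)+\rho(d)\,x_3\,n(t,d),\qquad\phi_2:=\kappa(d),$$
and for $d\le0$ by $\phi:=(t,d,0)$. Let $B$ be a ball centred at $0$ whose radius is at most $\frac14$ and at most $1/(2\|\zeta'\|_\infty)$. For $z\in B$ set
$$\phi^z:=\phi+\zeta(d)z.$$

The map $\phi^z$ is continuous across $d=0$, because $\Lambda Y$, $\rho$ and $\kappa$ are $O(d^{1-b})$. It commutes with the translation $t\mapsto t+2\pi$ and moves $(t,d)$ by a bounded amount. It equals $(t,d,\rho(d)x_3)$ for $d\ge2$, and is the identity for $d\ge3$. Its third component lies in $I$, being at most $\frac34$ in modulus for $d\le2$. By \eqref{gamma},
\begin{equation}\label{Dphi}
|D\phi^z|\le Cd^{-b}\quad\text{for }0<d\le3.
\end{equation}
Since $pb<1$, $\phi^z$ is locally of class $W^{1,p}$, also across the wall.

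The second component of $\phi^z$ depends on $d$ alone. Hence, for $d>0$,
$$\det D\phi^z=(\kappa'+\zeta'z_2)\,\rho\,\det(\gamma_t+\rho x_3n_t\,|\,n).$$
For $0<d\le2$ we have $\kappa'+\zeta'z_2\approx d^{-b}$ and $|\rho x_3n_t|\le C\rho_0d^{-b}$. If $\rho_0$ is small, the last quantity is at most $|\gamma_t|/2$. Therefore
\begin{equation}\label{Jphi}
\det D\phi^z\approx\rho_0\,d^{1-3b}\quad\text{for }0<d\le2,
\end{equation}
with constants independent of $\rho_0$. For $d\ge2$ the Jacobian is $\rho(d)$.

\medskip
\emph{Step 3: averaging.} For $N\in\Nb$, $\phi^z$ acts on the cylinder $\mathcal C_N:=(\Rb/2\pi N\Zb)\times\Rb\times I$. Let $a(d):=1+d^{-\theta}$ for $d>0$ and $a(d):=1$ for $d\le0$. We claim that for every Borel function $F\ge0$,
\begin{equation}\label{avg}
\frac1{|B|}\int_B\int_{\mathcal C_N}a(d)\,F\circ\phi^z\,dx\,dz\le C\int_{\mathcal C_N}F\,dx,
\end{equation}
with $C$ independent of $N$. We treat three regions separately.
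\begin{itemize}
\item For $d\le0$ we have $\phi^z=(t,d,0)+z$, and the estimate follows from Fubini's theorem.
\item For $d\ge1$ the map $\phi^z=(t,d,\rho(d)x_3)+\zeta(d)z$ is injective, its Jacobian is bounded below, and $a\le2$. A change of variables gives the estimate for each $z$.
\item For $0<d<1$ we have $\phi^z=\phi+z$ and $|\phi_1-t|\le\frac12$. Hence
$$\int_BF(\phi(t,d,x_3)+z)\,dz\le\int_{\mathcal C_N\cap\{|y_1-t|<1\}}F(y)\,dy.$$
The integral of the right-hand side with respect to $t$ is $2\int_{\mathcal C_N}F$. It remains to note that $\int_0^1a(d)\,\mathrm{d}d<\infty$, because $\theta<1$.
\end{itemize}

\medskip
\emph{Step 4: transfer to the polygon.} Each component of $\partial P$ has a piecewise smooth bi-Lipschitz collar
$$\Theta:(\Rb/2\pi\Zb)\times[-1,1]\to\Rb^2,$$
where $\Theta(\cdot,0)$ parametrizes the component and $\Theta(t,d)\in P$ exactly when $d>0$. We take the collars pairwise disjoint. Choose $\sigma_P\le\frac14$ such that $\mathcal N_{\sigma_P}$ is covered by the sets $\Theta(\{|d|<\frac12\})$.

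For $0<\e\le\sigma_P$ let $N:=\lceil1/\e\rceil\ge4$, so that $1\le\e N\le2$. Put
$$\Theta_N(t,d,x_3):=(\Theta(t/N,d/N),x_3).$$
On the part of $\widehat P\times I$ that lies over a collar, define
$$\Psi_z:=\Theta_N\circ\phi^z\circ\Theta_N^{-1}.$$
On the rest of $P\times I$ let $\Psi_z$ be the identity. By Step 2 this is a well-defined $W^{1,p}$ map, jointly continuous in $(z,x)$, and it satisfies (a).

In the collar coordinates, $S_\e D\Theta_N=N^{-1}E$, where $E:=\diag(D\Theta,\e N)$ and $D\Theta$ is evaluated at $(t/N,d/N)$. Both $E$ and $E^{-1}$ are bounded independently of $\e$, and $\det E$ has constant sign on each collar. The chain rule applies almost everywhere: $\phi^z$ is a local diffeomorphism for $d>0$, and it translates $(t,d)$ for $d<0$. It gives
$$G_z=(E\circ\phi^z)\,D\phi^z\,E^{-1}.$$
Property (b) follows at once.

By \eqref{Jphi}, $\det G_z\approx\rho_0d^{1-3b}$ for $0<d\le2$, with constants that depend on $P$ but not on $\rho_0$. We now fix $\rho_0$ so small that $\det G_z\le1$ there. For $d\ge2$ the map $\phi^z$ leaves $(t,d)$ unchanged, so that $\det G_z=\rho(d)\le1$. Together with \eqref{Dphi} and \eqref{theta}, this yields
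$$|G_z|^p+(\det G_z)^{-s}\le Ca(d)\quad\text{for }d>0.$$
In the collars, $\dist(\cdot,\partial P)\approx\e|d|$, and so $a_\e\approx a(d)$. This proves (c). Finally, (d) follows from \eqref{avg} by a change of variables on both sides, since $|\det D\Theta_N|\approx N^{-2}$. \hfill$\square$

\end{document}
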